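\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[british]{babel}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Local colourings and monochromatic partitions\\ without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lang and Stein proved that, for large $n$, every $r$-locally coloured $K_n$ has a partition into at most $2r^2$ monochromatic cycles, and every $r$-locally coloured $K_{n,n}$ has one into at most $4r^2$. We give a short self-contained proof, based on counting and longest paths in place of the regularity lemma. We also give a direct proof of their theorem that three monochromatic paths suffice to partition a $2$-locally coloured $K_{n,n}$.
\end{abstract}

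\section{Introduction}

How many disjoint monochromatic cycles are needed to cover the vertices of an edge-coloured complete graph? As is customary, a single vertex or edge is admitted as a cycle. For two colours, two cycles suffice~\cite{BT}. For $r$ colours, Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP} proved a bound of $O(r^2\log r)$, which Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} lowered to $O(r\log r)$ for large graphs. Li and Wang~\cite{LW} recently showed that no bound linear in $r$ holds. Balanced complete bipartite graphs were treated by Haxell~\cite{Hax} and by Peng, R\"odl and Ruci\'nski~\cite{PRR}.

A vertex \emph{sees} the colours of its edges, and a colouring is \emph{$r$-local} if every vertex sees at most $r$ colours. The total number of colours is not restricted. Conlon and Stein~\cite{CS} extended the bound $O(r^2\log r)$ to $r$-local colourings of $K_n$. The main result of Lang and Stein removes the logarithm and includes the bipartite case.

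\begin{theorem}[Lang and Stein~\cite{LS}]\label{thm:cycles}
For each $r\ge1$ there is an $n_0$ such that, whenever $n\ge n_0$,
\begin{enumerate}[(a)]
\item every $r$-locally coloured $K_n$ has a vertex partition into at most $2r^2$ monochromatic cycles, and
\item every $r$-locally coloured $K_{n,n}$ has a vertex partition into at most $4r^2$ monochromatic cycles.
\end{enumerate}
\end{theorem}

S\'ark\"ozy~\cite{Sar} later improved the order of the bound in (a) to $O(r\log r)$. We do not recover that improvement. Our aim is an elementary proof of Theorem~\ref{thm:cycles}.

The proof in~\cite{LS} reduces to boundedly many colours, applies the multicolour regularity lemma, and turns connected matchings into cycles by \L uczak's method~\cite{Luc}. To deal with the leftover vertices it quotes a covering lemma from~\cite{CS} and two different absorbers: a triangle cycle found by Ramsey theory for (a), and a robustly hamiltonian graph from~\cite{Hax,PRR} for (b).

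We keep the general plan, which is due to~\cite{EGP}: set aside an absorber, cover almost everything else, and absorb the rest. But our proof quotes no result, and one absorber serves both parts. The main new step is Lemma~\ref{lem:round}, which builds the cycles directly from the colours at one well-chosen vertex. For $r\ge2$ we obtain $2r^2-r+2$ cycles in (a) and $3r^2-2r+1$ in (b), and $n_0=\exp(O(r^8\log r))$ is enough.

\medskip

The other partition theorem of~\cite{LS} concerns paths.

\begin{theorem}[Lang and Stein~\cite{LS}]\label{thm:paths}
Every $2$-locally coloured $K_{n,n}$ has a vertex partition into at most three monochromatic paths.
\end{theorem}

The original proof rests on Pokrovskiy's theorem~\cite{Pok} about partitions of $2$-coloured $K_{n,n}$ into two paths. Ours needs only Hall's theorem.

Section~\ref{sec:cycles} contains the whole proof of Theorem~\ref{thm:cycles}. Section~\ref{sec:paths}, which is independent of it, proves Theorem~\ref{thm:paths}.

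\section{Proof of Theorem~\ref{thm:cycles}}\label{sec:cycles}

We write $[A,B]$ for the bipartite subgraph formed by the edges between disjoint sets $A$ and $B$. Cycles in a bipartite graph will never be single vertices, so each of them uses equally many vertices from the two classes.

\subsection{Covering almost all vertices}

In a coloured complete bipartite graph $[A,B]$, say that $a,u\in A$ \emph{agree at} $b\in B$ if $ab$ and $ub$ have the same colour. We show that removing $r$ cycles destroys almost all agreements with some vertex $u$. After $r$ such rounds, a large remainder would contain a vertex seeing $r+1$ colours.

Eliminating one colour per round is an idea that Lang and Stein use for matchings~\cite[Lemma~2.1]{LS}. The choice of $u$ below is a simple instance of dependent random choice~\cite{FS}.

\begin{lemma}\label{lem:round}
Let $k\ge2$ be an integer, let $[A,B]$ be an $r$-locally coloured complete bipartite graph with $|A|=|B|\le k^6$, and let $T\subseteq A$ have size $rk^5$. Then there are a vertex $u\in T$ and at most $r$ disjoint monochromatic cycles such that at most $9rk^{11}$ pairs $(a,b)\in A\times B$ of uncovered vertices have the property that $a$ agrees with $u$ at $b$.
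\end{lemma}

\begin{proof}
Call $(b,b')\in B^2$ \emph{bad} for $u\in T$ if $ub$ and $ub'$ have the same colour, and $b,b'$ have fewer than $k$ common neighbours in $T$ in that colour. As $b$ sees at most $r$ colours, each pair is bad for fewer than $rk$ vertices. So we can fix $u\in T$ with fewer than $rk\cdot k^{12}/|T|=k^8$ bad pairs.

Let $F$ consist of the edges $ab$ such that $a$ agrees with $u$ at $b$. Only the colours seen by $u$ occur in $F$. Take a maximal family of disjoint monochromatic paths in $F-T$ with $2k^5$ vertices each. There are at most $k$ of them. The \emph{head} and the \emph{tail} of such a path are the sets of its first $k^4$ and its last $k^4$ vertices in $B$. They are disjoint, and $u$ is joined to both in the colour of the path.

For each colour $c$, order the paths of colour $c$ cyclically. There are $k^8$ pairs between the tail of a path and the head of the next, so one of them is not bad. Link its two vertices through a common neighbour of colour $c$ in $T$. There are at most $k$ links in total, and at least $k$ choices for each, so the linking vertices can be chosen distinct. Discard the part of each path before the chosen vertex of its head and after the chosen vertex of its tail. This leaves at most one cycle in each colour seen by $u$.

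It remains to count the edges of $F$ between uncovered vertices. Each path lost at most $4k^4$ vertices. So $T$ and the discarded vertices together meet at most $(r+4)k^5\cdot k^6$ edges. By maximality, the other uncovered vertices span no monochromatic path on $2k^5$ vertices in $F$. A graph with $N$ vertices and no path on $\ell$ vertices has at most $\ell N$ edges, as one sees by repeatedly deleting an end of a longest path. Hence these vertices span at most $r\cdot2k^5\cdot2k^6$ edges of $F$. The total is at most $(5r+4)k^{11}\le9rk^{11}$.
\end{proof}

\begin{lemma}\label{lem:almost}
Let $k\ge2$ be an integer and $n\le k^6$. Every $r$-locally coloured $K_{n,n}$ contains at most $r^2$ disjoint monochromatic cycles that miss at most $10r^2k^{11/2}$ vertices of each class.
\end{lemma}

\begin{proof}
Put $x=k^{11/2}$ and call the classes $A_0,B_0$. Initially no vertex is marked. In round $i=1,\dots,r$, apply Lemma~\ref{lem:round} to $[A_{i-1},B_{i-1}]$, with $T$ a set of unmarked vertices. We obtain a vertex $u_i$ and at most $r$ cycles, which leave sets $A_i,B_i$ uncovered. Now mark every vertex of $A_i$ that agrees with $u_i$ at more than $x$ vertices of $B_i$. At most $9rk^{11}/x=9rx$ vertices are marked in each round.

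If some $A_i$ with $0\le i\le r$ has fewer than $rk^5$ unmarked vertices, then $|B_i|=|A_i|\le rk^5+9r^2x\le10r^2x$, and we stop. Otherwise we complete all $r$ rounds and pick an unmarked vertex $u_{r+1}\in A_r$. For $i<j$, the vertex $u_j$ was not marked in round $i$, so it agrees with $u_i$ at no more than $x$ vertices of $B_r$. But every vertex of $B_r$ sees at most $r$ colours, so two of $u_1,\dots,u_{r+1}$ agree at it. Thus $|A_r|=|B_r|\le\binom{r+1}{2}x$.
\end{proof}

\subsection{Two lemmas on cycles}

The first lemma covers the small side of an unbalanced bipartite graph. Such statements are usually derived from P\'osa's cycle partition lemma~\cite{Pos}; see~\cite{EGP,CS}, or~\cite{BLM} for a recent example. We run P\'osa's argument directly, for all colours at once.

\begin{lemma}\label{lem:oneside}
Let $[A,B]$ be an edge-coloured bipartite graph, not necessarily complete, and let $d>0$. Suppose that each vertex of $A$ sees at most $p$ colours, and that each $b\in B$ has at least $d+|B|$ neighbours in some colour $c(b)$. Then at most $p|A|/d$ disjoint monochromatic cycles cover $B$.
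\end{lemma}

\begin{proof}
We choose the cycles one at a time. Let $c=c(b)$ for some uncovered $b\in B$. On the uncovered vertices, take a longest path $b_1a_1b_2\dots a_{m-1}b_m$ of colour $c$ with $b_i\in B$ and $c(b_i)=c$ for all $i$. Let $N$ be the set of uncovered neighbours of $b_m$ in colour $c$ that are not on this path. The path and the earlier cycles use at most $|B|$ vertices of $A$, so $|N|\ge d$. Let $i$ be least such that $b_i$ has a neighbour $a\in N$ in colour $c$. Our next cycle is $b_ia_i\dots b_mab_i$, which is an edge if $i=m$.

No vertex $b$ with $c(b)=c$ that remains uncovered has a neighbour of colour $c$ in $N$. For $b_1,\dots,b_{i-1}$ this follows from the choice of $i$, and for the others from the maximality of the path. Hence cycles of the same colour have disjoint sets $N$. Every vertex of $N$ sees $c$, so each vertex of $A$ lies in at most $p$ of these sets. As each set has size at least $d$, there are at most $p|A|/d$ cycles.
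\end{proof}

The second lemma is a bipartite form of a theorem of McDiarmid and Yolov~\cite{MY}, and we follow their argument.

\begin{lemma}\label{lem:ham}
Let $h\ge1$, and let $H$ be a balanced bipartite graph of minimum degree at least $2h$. If there is an edge between any two sets of $h$ vertices from opposite classes, then $H$ has a Hamilton cycle.
\end{lemma}

\begin{proof}
Suppose not, and add edges between the classes as long as no Hamilton cycle arises. The hypotheses still hold, and there is now a Hamilton path $v_1\dots v_{2m}$ with non-adjacent ends. Let $I$ and $J$ be the index sets of the neighbours of $v_1$ and of $v_{2m}$. The elements of $I$ are even and those of $J$ are odd. Comparing their $h$th smallest elements, we find $h$-sets $I'\subseteq I$ and $J'\subseteq J$, one of which lies entirely below the other.

If $I'$ lies below $J'$, take an edge $v_{i-1}v_{j+1}$ with $i\in I'$ and $j\in J'$. If $J'$ lies below $I'$, take an edge $v_{i+1}v_{j+1}$ with $i\in I'$ and $j\in J'$. Then
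\[
v_1\dots v_{i-1}v_{j+1}\dots v_{2m}v_j\dots v_iv_1
\quad\text{or}\quad
v_1\dots v_jv_{2m}\dots v_{i+1}v_{j+1}\dots v_iv_1,
\]
respectively, is a Hamilton cycle, a contradiction.
\end{proof}

\subsection{The absorber}

Let $r\ge2$, and put $q=8r^3$, $s=2r^2q^2$ and $\eps=q^{-s-1}$. As in~\cite{Hax,PRR}, the absorber is a dense monochromatic pair without large holes. Any linear size will do for us, so a pigeonhole argument finds it.

\begin{lemma}\label{lem:pair}
Let $K_{n,n}$ be $r$-locally coloured, with $n\ge1/\eps$. Then there are an even integer $h\ge\eps n$, a colour, say red, and sets $X,Y$ of size $(q-1)h$ in opposite classes such that
\begin{enumerate}[(i)]
\item every vertex of $[X,Y]$ has at least $7h$ red neighbours in $[X,Y]$, and
\item there is a red edge between any $h$ vertices of $X$ and any $h$ vertices of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, every $r$-locally coloured $K_{m,m}$ has a colour of density at least $1/r^2$ (compare~\cite{GLN}). Indeed, a colour $c$ with $e_c$ edges is seen by at least $2\sqrt{e_c}$ vertices. So $\sum_c\sqrt{e_c}\le rm$, and $m^2=\sum_ce_c\le rm\max_c\sqrt{e_c}$.

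Let $t$ be the largest integer with $q^t\le n$, so $t>s$. For $0\le j\le t$, let $d_j$ be the largest density of one colour between two sets of size $q^j$ in opposite classes. Then $1/r^2\le d_j\le1$, so some $j$ with $t-s<j\le t$ satisfies $d_{j-1}-d_j\le1/s$. Put $h=q^{j-1}$, which is even and at least $\eps n$. Take sets $X_0,Y_0$ of size $qh$ attaining $d_j$, say in red.

Any $h$-sets $S\subseteq X_0$ and $S'\subseteq Y_0$ extend to partitions of $X_0$ and $Y_0$ into $q$ sets of size $h$. Each of the other $q^2-1$ pairs of parts has red density at most $d_{j-1}$. So the red density of $[S,S']$ is at least
\[
q^2d_j-(q^2-1)d_{j-1}\ \ge\ d_j-\frac{q^2}{s}\ \ge\ \frac1{2r^2}.
\]
In particular, every $h$-set in $X_0$ or $Y_0$ has average red degree at least $qh/(2r^2)\ge8h$ in $[X_0,Y_0]$. Delete the $h$ vertices of smallest red degree from each of $X_0$ and $Y_0$. The remaining sets $X,Y$ satisfy (i) and (ii).
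\end{proof}

\begin{lemma}\label{lem:absorb}
Let $G$ be an $r$-locally coloured graph containing a pair $[X,Y]$ as in Lemma~\ref{lem:pair}. Let $[X',Y']$ be a balanced complete bipartite subgraph of $G$ such that each of $X\setminus X'$, $X'\setminus X$, $Y\setminus Y'$ and $Y'\setminus Y$ has size at most $h$. Then $[X',Y']$ has a partition into at most $2(r^2-r)+1$ monochromatic cycles. If $X'\subseteq X$, then $r^2-r+1$ cycles suffice.
\end{lemma}

\begin{proof}
Call a vertex of $[X',Y']$ \emph{poor} if it has fewer than $6h$ red neighbours in $[X',Y']$. By (i), the poor vertices of $X'$ lie outside $X$ and those of $Y'$ lie outside $Y$. So each class has at most $h$ of them.

Let $A=X\cap X'$ and let $B$ be the set of poor vertices in $Y'$. We have $|A|\ge(q-2)h>4r^3h$, and hence $(r+6)h\le4rh<|A|/r^2$. So the number of neighbours in $A$ that a vertex of $B$ has in its most frequent non-red colour is at least
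\[
\frac{|A|-6h}{r}\ \ge\ d+h,\qquad\text{where }d=\Bigl(1-\frac1{r^2}\Bigr)\frac{|A|}{r}.
\]
Every vertex of $A$ sees red in $G$, and therefore at most $r-1$ other colours. Apply Lemma~\ref{lem:oneside} to the non-red edges of $[A,B]$. Since
\[
\frac{(r-1)|A|}{d}=\frac{r^3}{r+1}<r^2-r+1,
\]
it covers $B$ with at most $r^2-r$ cycles. In the same way, at most $r^2-r$ further cycles cover the poor vertices of $X'$, using vertices of $Y\cap Y'$. These are disjoint from the earlier cycles, and are not needed if $X'\subseteq X$.

We have removed the same number of vertices, at most $2h$, from $X'$ and from $Y'$. No poor vertex is left, so the remaining red graph has minimum degree at least $4h$. Any $2h$ vertices of $X'$ include $h$ vertices of $X$, and likewise for $Y'$. By (ii) and Lemma~\ref{lem:ham}, applied with $2h$ in place of $h$, one red cycle covers the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
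For $r=1$ the graph is monochromatic, so let $r\ge2$. Put $k=\lceil n^{1/6}\rceil$, and let $n$ be so large that $20r^2k^{11/2}\le\eps\lfloor n/2\rfloor$. This holds for all $n\ge n_0$, with $n_0=\exp(O(r^8\log r))$.

(b) Take $X,Y,h$ from Lemma~\ref{lem:pair}. By Lemma~\ref{lem:almost}, at most $r^2$ cycles cover all but at most $h$ vertices of each class of $K_{n,n}-(X\cup Y)$. Apply Lemma~\ref{lem:absorb} to the sets $X'\supseteq X$ and $Y'\supseteq Y$ of all uncovered vertices in the two classes. In total we use at most $3r^2-2r+1\le4r^2$ cycles.

(c.f.\ the count above, part (a) can afford only one application of Lemma~\ref{lem:oneside}, so we arrange that $X'\subseteq X$.)

(a) If $n$ is odd, remove one vertex and count it as a cycle. Split the remaining vertices into two halves, and take $X,Y,h$ from Lemma~\ref{lem:pair}. Let $Y^-$ be obtained from $Y$ by deleting $h$ vertices. The number of remaining vertices outside $X\cup Y^-$ is even. Split them into two halves and apply Lemma~\ref{lem:almost}. At most $r^2$ cycles cover all of them except a set $L$ of even size at most $h$.

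Obtain $X'$ from $X$ by deleting $(h-|L|)/2$ vertices, and let $Y'=Y^-\cup L\cup(X\setminus X')$. Then $X'$ and $Y'$ have equal size and partition the uncovered vertices. Moreover, $|Y'\setminus Y|\le|L|+(h-|L|)/2\le h$. So Lemma~\ref{lem:absorb} applies, with $X'\subseteq X$. In total we use at most $1+r^2+(r^2-r+1)\le2r^2$ cycles.
\end{proof}

\section{Three paths for 2-local colourings}\label{sec:paths}

We now prove Theorem~\ref{thm:paths}. Let $A$ and $B$ be the classes of $K_{n,n}$. A \emph{block} is a monochromatic balanced complete bipartite subgraph, possibly empty. A non-empty block has a spanning path starting at any given vertex. So one path also covers two disjoint blocks of the same colour that are joined by an edge of that colour.

\subsection{Reduction to three colours}

This step follows~\cite[Lemma~3.1]{LS}. Merging two colours that no vertex sees together creates no new monochromatic path. We may therefore assume that for any two colours $i,j$ some vertex has \emph{type $ij$}, that is, sees both.

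Suppose that there are four colours $1,2,3,4$. Vertices of disjoint types lie in the same class. So two of the pairs $\{12,34\}$, $\{13,24\}$, $\{14,23\}$ occur in the same class, and we may assume that $13,24,14,23$ all occur in $B$. Then every vertex of $A$ has type $12$ or $34$, and both types occur. Hence each vertex of $B$ is joined to all vertices of type $12$ in one of the colours $1,2$, and to all vertices of type $34$ in one of the colours $3,4$. By symmetry, at most half of $A$ has type $12$ and at least half of $B$ sees colour~$1$. So a block of colour $1$ covers the vertices of type $12$ in $A$, and the rest splits into a block of colour $3$ and a block of colour $4$.

\subsection{Three colours}

We may now assume that all colours lie in $\{1,2,3\}$. Partition the vertices into $V_1,V_2,V_3$ so that no vertex of $V_i$ sees colour $i$, and put $A_i=A\cap V_i$ and $B_i=B\cap V_i$. For $i\ne j$, all edges of $[A_i,B_j]$ have the third colour. Call the edges of the graphs $[A_i,B_i]$ \emph{inner}.

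\medskip\noindent
\textbf{Case 1: some $V_i$, say $V_1$, has at least $n$ vertices.}
By symmetry, we may assume that if $[A_1,B_1]$ has an edge, then it has one of colour $2$. Since $|A_1|\ge|B_3|$ and $|B_1|\ge|A_3|$, there are blocks of colour $2$ in $[A_1,B_3]$ and $[A_3,B_1]$ covering $B_3$ and $A_3$. If both are non-empty, choose them so that an edge of colour $2$ joins them. This gives a path $P$ of colour $2$ consisting of $V_3$ and $|V_3|$ vertices of $V_1$. Put $U=V_1\setminus V(P)$ and $W=V_2$. Then $|U|\ge|W|$, and no edge of colour $2$ joins $U$ to $W$.

We continue by depth-first search, as in~\cite{BKS,Pok}. While $|U|>|W|$, do the following. If $P$ is empty, move a vertex from $U$ to $P$. If the last vertex of $P$ has a neighbour of colour $2$ in $U$, move that neighbour to the end of $P$. Otherwise move the last vertex of $P$ to $W$. Each step lowers $|U|-|W|$ by one and creates no edge of colour $2$ between $U$ and $W$.

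At the end $|U|=|W|$, so $P$ has even order and meets $A$ and $B$ equally. It follows that $|U\cap A|=|W\cap B|$ and $|U\cap B|=|W\cap A|$. As $U\subseteq V_1$, all edges between $U$ and $W$ have colour $3$. Thus $P$ and two blocks partition the graph.

\medskip\noindent
\textbf{Case 2: every $V_i$ has fewer than $n$ vertices.}
By Hall's theorem there is a perfect matching without inner edges. Let it have $m_{ij}$ edges in $[A_i,B_j]$. We get a partition into six blocks $Q_{ij}\subseteq[A_i,B_j]$, two of each colour, where $Q_{ij}$ has $m_{ij}$ vertices in each class. Subject to these sizes, the vertices of each $A_i$ and $B_j$ can be distributed freely.

Suppose first that some colour, say $1$, is on no inner edge. Then $[A_2,B_2]$ has colour $3$ and $[A_3,B_3]$ has colour $2$. Move $\min(m_{23},m_{32})$ vertices from each class of $Q_{23}$ and of $Q_{32}$ into new blocks $Q_{22}\subseteq[A_2,B_2]$ and $Q_{33}\subseteq[A_3,B_3]$. At most one non-empty block of colour $1$ is left. Traversing each block from $A$ to $B$, we cover $Q_{12},Q_{22},Q_{21}$ in this order by a path of colour $3$, and $Q_{13},Q_{33},Q_{31}$ by a path of colour $2$.

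So suppose that every colour is on an inner edge. We may lower $m_{12},m_{23},m_{31}$ and raise $m_{13},m_{21},m_{32}$ by the same amount until some block is empty, say one of colour $1$. If the two blocks of colour $2$ are non-empty, then any inner edge of colour $2$ can be made to join them, by putting one of its ends in each. The same holds for colour $3$. Hence we are done unless these four blocks are non-empty and every inner edge of colour $2$ meets every inner edge of colour $3$.

In that situation $|A_1|,|B_1|\ge2$, all inner edges of colours $2$ and $3$ lie in $[A_1,B_1]$, and disjoint edges of $[A_1,B_1]$ have the same colour. If $|A_1|\ge3$, then any two edges of $[A_1,B_1]$ at one vertex of $B_1$ are disjoint from a common third edge. This makes $[A_1,B_1]$ monochromatic, although it contains both colours. So $|A_1|=2$, and likewise $|B_1|=2$. Now two edges cover $V_1$, and $V_2\cup V_3$ spans a block of colour $1$. This proves Theorem~\ref{thm:paths}.\qed

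\begin{thebibliography}{99}
\small

\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov, \emph{The size Ramsey number of a directed path}, J. Combin. Theory Ser. B \textbf{102} (2012), 743--755.

\bibitem{BT} S.~Bessy and S.~Thomass\'e, \emph{Partitioning a graph into a cycle and an anticycle, a proof of Lehel's conjecture}, J. Combin. Theory Ser. B \textbf{100} (2010), 176--180.

\bibitem{BLM} C.~Bir\'o, R.~Lang, R.~R.~Martin, G.~O.~Mota, A.~Pokrovskiy, M.~Ruszink\'o and G.~N.~S\'ark\"ozy, \emph{Monochromatic cycle partitions in $3$-mean edge-colourings}, arXiv:2607.29336.

\bibitem{CS} D.~Conlon and M.~Stein, \emph{Monochromatic cycle partitions in local edge colorings}, J. Graph Theory \textbf{81} (2016), 134--145.

\bibitem{EGP} P.~Erd\H os, A.~Gy\'arf\'as and L.~Pyber, \emph{Vertex coverings by monochromatic cycles and trees}, J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

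\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{GLN} A.~Gy\'arf\'as, J.~Lehel, J.~Ne\v set\v ril, V.~R\"odl, R.~H.~Schelp and Zs.~Tuza, \emph{Local $k$-colorings of graphs and hypergraphs}, J. Combin. Theory Ser. B \textbf{43} (1987), 127--139.

\bibitem{GRSS} A.~Gy\'arf\'as, M.~Ruszink\'o, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, \emph{An improved bound for the monochromatic cycle partition number}, J. Combin. Theory Ser. B \textbf{96} (2006), 855--873.

\bibitem{Hax} P.~E.~Haxell, \emph{Partitioning complete bipartite graphs by monochromatic cycles}, J. Combin. Theory Ser. B \textbf{69} (1997), 210--218.

\bibitem{LS} R.~Lang and M.~Stein, \emph{Local colourings and monochromatic partitions in complete bipartite graphs}, European J. Combin. \textbf{60} (2017), 42--54; arXiv:1501.05619.

\bibitem{LW} H.~Li and L.~Wang, \emph{Superlinear lower bounds for monochromatic path partitions}, arXiv:2608.09895.

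\bibitem{Luc} T.~\L uczak, \emph{$R(C_n,C_n,C_n)\le(4+o(1))n$}, J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.

\bibitem{MY} C.~McDiarmid and N.~Yolov, \emph{Hamilton cycles, minimum degree, and bipartite holes}, J. Graph Theory \textbf{86} (2017), 277--285.

\bibitem{PRR} Y.~Peng, V.~R\"odl and A.~Ruci\'nski, \emph{Holes in graphs}, Electron. J. Combin. \textbf{9} (2002), R1.

\bibitem{Pok} A.~Pokrovskiy, \emph{Partitioning edge-coloured complete graphs into monochromatic cycles and paths}, J. Combin. Theory Ser. B \textbf{106} (2014), 70--97.

\bibitem{Pos} L.~P\'osa, \emph{On the circuits of finite graphs}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{8} (1963), 355--361.

\bibitem{Sar} G.~N.~S\'ark\"ozy, \emph{Monochromatic partitions in local edge colorings}, Acta Math. Hungar. \textbf{161} (2020), 412--421.

\end{thebibliography}

\end{document}
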